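\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title{Holes in the Root Set of Polynomials with $0,1$ Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the closure of the set of roots of polynomials with coefficients in $\{0,1\}$ and constant coefficient $1$. Odlyzko and Poonen conjectured in 1993 that this set has holes. We prove that it has infinitely many. More precisely, we exhibit an algebraic number on its boundary near which every boundary point is a limit of holes. The proof needs no computer assistance.
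\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the open unit disk. We will be concerned with the family of power series:
\[
\F = \Big\{ 1 + \sum_{j=1}^\infty a_j z^j \ \Big|\ a_j \in \{0,1\} \Big\},
\]
and with its root set:
\[
\W = \{ \lambda \in \D \mid f(\lambda) = 0 \text{ for some } f \in \F \}.
\]
By compactness of $\F$ and Hurwitz's theorem, $\W$ is the closure in $\D$ of the set of roots of the polynomials in $\F$. By a \emph{hole} we mean a connected component of $\D \setminus \W$ which does not contain $0$ and whose closure lies in $\D$.

The roots of these polynomials were studied by Odlyzko and Poonen \cite{OP}, who proved that their closure is path connected. They also saw what appeared to be holes in their pictures, and conjectured that holes really exist (see also the survey in \cite[Section 2]{CKW}). To our knowledge not a single hole of $\W$ has been established.

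More is known for symmetric sets of coefficients. For $\{0, \pm 1\}$, holes were conjectured in \cite{BH}. One was confirmed in \cite{Ba} and infinitely many in \cite{CKW}, in both cases with the help of a computer. The paper \cite{CKW} also certifies one hole for the coefficients $\{\pm 1\}$. Recently \cite{Es} found infinitely many holes for the coefficients $\{0, \pm 1, \dots, \pm M\}$, for every $M$, along a sequence converging to an algebraic point. None of these results applies to $\W$. Our first theorem settles the conjecture of Odlyzko and Poonen:

\begin{theorem}
\label{holethm}
The set $\W$ has infinitely many holes.
\end{theorem}

For the coefficients $\{0, \pm 1\}$ it is conjectured in \cite{CKW} that every nonreal boundary point is a limit of holes. We prove the corresponding statement for $\W$ on an open piece of the boundary. Let $r = 0.754877\ldots$ be the real root of $r^3 + r^2 = 1$, and put:
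\[
\omega = e^{2\pi i/3}, \quad \lambda_0 = r\omega \approx -0.3774 + 0.6537i.
\]

\begin{theorem}
\label{limitthm}
There exists $\delta > 0$ with the following properties.
\begin{enumerate}
\item The boundary $\partial \W$ contains $\lambda_0$ and meets every circle $|z - \lambda_0| = \rho$ with $0 < \rho < \delta$.
\item If $\xi \in \partial \W$ and $|\xi - \lambda_0| < \delta$, then every neighbourhood of $\xi$ contains a hole.
\end{enumerate}
\end{theorem}

In particular the holes accumulate at uncountably many points. We do not know whether (2) holds at every nonreal point of $\partial \W$.

The set $\W$ is tied to the iterated function system $\{ \lambda z, \lambda z + 1 \}$, whose attractor is:
\[
A_\lambda = \Big\{ \sum_{j=0}^\infty a_j \lambda^j \ \Big|\ a_j \in \{0,1\} \Big\}.
\]
Indeed $\lambda \in \W$ exactly when $-1/\lambda \in A_\lambda$. Our proof has parallels with that of Kewarth \cite{Ke}, who proves that nonreal polynomial roots are interior points of the root sets with coefficients in $\{0, \pm 1, \dots, \pm M\}$. His argument has two steps. First, the difference set of the attractor contains a neighbourhood of zero, locally uniformly in the parameter, and this allows a polynomial to be completed by a suitable tail (an idea which goes back to \cite{SX}). Second, one looks at the root nearest to a point outside the root set, and uses the fact that no choice of tail can produce a closer root. This leads to a separation estimate at boundary points.

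One half of our construction of a hole resembles the first step, and the other uses a version of the second. The difference set $A_\lambda - A_\lambda$ does not decide membership in $\W$, but it lets us complete \emph{two} polynomials so that the resulting series share a root. In \cite{Ke} the neighbourhood of zero is obtained from planar topology. At $\lambda_0$ we can compute it, and it is large enough for the choice of tail to be repeated indefinitely, as with the recurrent compact sets of \cite{MY}. This produces continua in $\W$ which close up into loops. The nearest point argument then gives a separation estimate, which shows that the loops enclose points outside $\W$.

Three other ingredients have well known precedents. The resemblance between a root set and an attractor near special algebraic points was proved for $\{0, \pm 1\}$ in \cite{So2}. Sign conditions on the coefficients of extremal series appear in \cite{So1} and \cite{BBBP}. The chain argument for connectedness is that of \cite{Ha}. Everything we need is proved below.

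\medskip
\noindent\textbf{AI Disclosure.}
This paper was written by Claude, an AI system made by Anthropic.

\section{Preliminaries}

This section describes the point $\lambda_0$ and the way roots near it depend on the series. Since $1 - r^3 = r^2$ and $r^5 + r - 1 = (r^2 - r + 1)(r^3 + r^2 - 1) = 0$, for every integer $j$ we have:
\begin{equation}
\label{identities}
\sum_{k=0}^\infty r^{j+3k} = r^{j-2}, \quad r^j - r^{j+1} = r^{j+5}.
\end{equation}
For $i = 0, 1, 2$ define the closed sets:
\[
C_i = \Big\{ \sum_{j \in S} r^j \ \Big|\ S \subseteq i + 3\Z \text{ is bounded below} \Big\} \subseteq [0, \infty).
\]

\begin{lemma}
\label{gaplemma}
If $j \equiv i \pmod 3$ then $C_i$ is disjoint from $(r^{j+1}, r^j)$. Moreover each element of $C_i$ comes from only one set $S$.
\end{lemma}

\begin{proof}
By \eqref{identities}, the terms with index greater than $j$ contribute at most $r^{j+1}$. A term with index at most $j$ contributes at least $r^j$. This gives the first claim, and the second follows by looking at the first index where two sets differ.
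\end{proof}

\begin{lemma}
\label{uniquelemma}
The only member of $\F$ which vanishes at $\lambda_0$ is:
\[
F(z) = 1 - z^4 + \frac{z + z^2}{1 - z^3} = 1 + z + z^2 + z^5 + z^7 + z^8 + z^{10} + z^{11} + \cdots.
\]
\end{lemma}

\begin{proof}
For $f = \sum a_j z^j \in \F$ let $T_i$ be the sum of $a_j r^j$ over $j \equiv i \pmod 3$. Then $f(\lambda_0) = T_0 + T_1 \omega + T_2 \omega^2$, which vanishes if and only if $T_0 = T_1 = T_2$. We always have $T_0 \geqslant 1 \geqslant T_2$, so $f(\lambda_0) = 0$ if and only if all three sums equal $1$. By lemma~\ref{gaplemma} at most one series has this property. The series $F$ does, because $r^{-1} - r^4 = 1$.
\end{proof}

Put $u = -\omega = e^{-i\pi/3}$, so that $\overline{u} = -\omega^2$ and $u + \overline{u} = 1$. Let $b = F'(\lambda_0)$. Differentiating and using \eqref{identities} gives:
\begin{equation}
\label{bvalue}
-\lambda_0 b = (4 - 3r^4)u + (2 + 3r)\overline{u} \approx 3.645 + 1.073i.
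\end{equation}
In particular $b \neq 0$, and the angle $\beta = \arg(-\lambda_0 b)$ lies between $16^\circ$ and $17^\circ$.

Let $\F_N$ consist of those $f \in \F$ which agree with $F$ in all degrees less than $N$. Fix a closed disk $U \subseteq \{ 1/2 < |z| < 4/5 \}$, centred at $\lambda_0$, in which $F$ has no other root. Note that on $U$ any power series with coefficients in $\{0, \pm 1\}$ has modulus at most $5$.

\begin{lemma}
\label{linearlemma}
For all large $N$, every $f \in \F_N$ has exactly one root $\zeta(f)$ in $U$, and the following hold.
\begin{enumerate}
\item As $N \rightarrow \infty$ we have $\zeta(f) \rightarrow \lambda_0$ uniformly for $f \in \F_N$.
\item There are numbers $\theta_N \leqslant 1/2$ tending to $0$ such that for any $f, g \in \F_N$ and some $|\theta| \leqslant \theta_N$:
\[
-b\big(\zeta(g) - \zeta(f)\big) = (1 + \theta) \cdot (g - f)(\zeta(f)).
\]
\item There is an open disk $V_N \subseteq U$ centred at $\lambda_0$ such that any $f \in \F$ with a root in $V_N$ belongs to $\F_N$.
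\end{enumerate}
\end{lemma}

\begin{proof}
As $N \rightarrow \infty$, the members of $\F_N$ and their derivatives converge to $F$ and $F'$ uniformly on $U$. Rouch\'e's theorem gives the existence and uniqueness of $\zeta(f)$, as well as (1). For (2), write:
\[
(g - f)(\zeta(f)) = g(\zeta(f)) - g(\zeta(g)) = -\big(\zeta(g) - \zeta(f)\big) I,
\]
where $I$ is the average of $g'$ over the segment between the two roots. By (1), $I \rightarrow b$ uniformly. If (3) failed, compactness would give a series outside $\F_N$ vanishing at $\lambda_0$, contrary to lemma~\ref{uniquelemma}.
\end{proof}

From now on $N$ is always large enough for this lemma. If $f, g \in \F_N$ agree in all degrees less than $n$, then (2) implies:
\begin{equation}
\label{diameter}
|\zeta(g) - \zeta(f)| \leqslant \frac{10}{|b|} |\zeta(f)|^n.
\end{equation}
Thus $\zeta$ is continuous. For $f \in \F_N$ and $n \geqslant N$ we obtain a compact subset of $\W$:
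\[
Z_n(f) = \{ \zeta(g) \mid g \in \F \text{ agrees with } f \text{ in all degrees less than } n \}.
\]

\section{Difference Sets and Common Roots}

Our aim here is a criterion for two of the sets $Z_n(f)$ to intersect. It is phrased in terms of the solid hexagon:
\[
D = \{ x_0 + x_1 \omega + x_2 \omega^2 \mid x_i \in \R,\ |x_i| \leqslant r^{i-2} \}.
\]
A point which can be written in this way with three strict inequalities is an interior point of $D$.

\begin{lemma}
\label{coverlemma}
For every $t \in (2/3, 1)$ there exists $t' < t$ such that for any $w \in tD$ we can find $d_0, d_1, d_2 \in \{0, \pm 1\}$ with:
\[
\frac{w + d_0 + d_1 \lambda_0 + d_2 \lambda_0^2}{\lambda_0^3} \in t'D.
\]
\end{lemma}

\begin{proof}
Write $w = y_0 + y_1 \lambda_0 + y_2 \lambda_0^2$ with $y_i$ real and $|y_i| \leqslant t r^{-2}$. Let $d_i$ be an element of $\{0, \pm 1\}$ closest to $-y_i$, so that $|y_i + d_i| \leqslant \max\{ 1/2, tr^{-2} - 1 \}$. As $\lambda_0^3 = r^3$, the conclusion holds with:
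\[
t' = \max \Big\{ \frac{1}{2r}, \frac{t - r^2}{r^3} \Big\}.
\]
The first entry is less than $2/3$. The second is less than $t$ because $t < 1$ and $r^2 + r^3 = 1$.
\end{proof}

\begin{remark}
The same computation with $t = t' = 1$ shows that $D$ is exactly the difference set $A_{\lambda_0} - A_{\lambda_0}$. The margin $t' < t$ is what makes the next result uniform in the parameter.
\end{remark}

\begin{proposition}
\label{commonprop}
Let $E$ be a compact subset of $\inter D$. Then the following holds for all large $N$. Suppose $n \geqslant N$ and $P, \widetilde{P} \in \F_N$ are polynomials of degree less than $n$ such that:
\[
\frac{P(z) - \widetilde{P}(z)}{z^n} \in E \quad \text{at } z = \zeta(P).
\]
Then $Z_n(P) \cap Z_n(\widetilde{P}) \neq \emptyset$.
\end{proposition}

\begin{proof}
We may enlarge $E$ to $tD$ for some $t \in (2/3, 1)$. In this proof $o(1)$ denotes a quantity which tends to $0$ as $N \rightarrow \infty$, uniformly in $n$, $P$ and $\widetilde{P}$.

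Let $z_0 = \zeta(P)$ and $w = (P - \widetilde{P})(z_0)/z_0^n$. Take $d_0, d_1, d_2$ from lemma~\ref{coverlemma} and define:
\[
P_1 = P + \sum_{i=0}^2 \max(d_i, 0) z^{n+i}, \quad \widetilde{P}_1 = \widetilde{P} + \sum_{i=0}^2 \max(-d_i, 0) z^{n+i}.
\]
Both belong to $\F_N$. Put $R = P_1 - \widetilde{P}_1$. Since $z_0 = \lambda_0 + o(1)$, the number:
\[
\frac{R(z_0)}{z_0^{n+3}} = \frac{w + d_0 + d_1 z_0 + d_2 z_0^2}{z_0^3}
\]
is within $o(1)$ of $t'D$.

Now let $z_1 = \zeta(P_1)$. By \eqref{diameter} we have $|z_1 - z_0| \leqslant 10|z_0|^n/|b|$, and hence $(z_1/z_0)^{n+3} = 1 + o(1)$. The coefficients of $R$ lie in $\{0, \pm 1\}$ and vanish in degrees less than $N$, so $R' = o(1)$ on $U$. Therefore:
\[
\frac{R(z_1)}{z_1^{n+3}} = \frac{R(z_0)}{z_0^{n+3}} + o(1).
\]
The set $t'D$ is a compact subset of the interior of $tD$. So when $N$ is large, $P_1$ and $\widetilde{P}_1$ satisfy the hypothesis of the proposition with $n + 3$ in place of $n$.

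Repeating this step gives polynomials $P_k$ and $\widetilde{P}_k$ which converge to series $f$ and $\widetilde{f}$. These agree with $P$ and $\widetilde{P}$ respectively in degrees less than $n$. We have $\zeta(P_k) \rightarrow \zeta(f)$ and $(P_k - \widetilde{P}_k)(\zeta(P_k)) \rightarrow 0$. It follows that $\widetilde{f}$ vanishes at $\zeta(f)$, which is therefore a point of both sets.
\end{proof}

\begin{corollary}
\label{connectedcor}
For all large $N$, the set $Z_n(f)$ is connected whenever $f \in \F_N$ and $n \geqslant N$.
\end{corollary}

\begin{proof}
Since $1 + \omega + \omega^2 = 0$ we can write:
\[
\frac{1}{\lambda_0} = -\frac{1}{2} - \frac{1}{2}\omega + \Big( \frac{1}{r} - \frac{1}{2} \Big) \omega^2.
\]
As $0 < 1/r - 1/2 < 1$, this is an interior point of $D$. Let $E \subseteq \inter D$ be a compact neighbourhood of it, and let $P$ be the part of $f$ of degree less than $n$. We have:
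\[
Z_n(f) = Z_{n+1}(P + z^n) \cup Z_{n+1}(P).
\]
For this pair of polynomials the quotient in proposition~\ref{commonprop} is $1/z$, which lies in $E$ when $N$ is large. So the two sets on the right intersect.

By induction on $k$, the set $Z_n(f)$ is a union of $2^k$ sets $Z_{n+k}(g)$, any two of which are joined by a chain of these sets in which consecutive members intersect. Their diameters tend to $0$ by \eqref{diameter}. As $Z_n(f)$ is compact, it is connected.
\end{proof}

\section{The Limiting Cone}

We next study the set which models $\W$ at small scales near $\lambda_0$. For $j \in \Z$ let $\sigma_j = 1$ if $j$ is divisible by $3$, and $\sigma_j = -1$ otherwise. For $j \geqslant 5$, changing the coefficient of $z^j$ in $F$ adds $\sigma_j z^j$ to $F$. For a set $S \subseteq \Z$ which is bounded below, write:
\[
k_S(z) = \sum_{j \in S} \sigma_j z^j.
\]
The number $\sigma_j \lambda_0^j$ equals $r^j$, $r^j u$ or $r^j \overline{u}$ according as $j \equiv 0$, $1$ or $2 \pmod 3$. Hence the values $k_S(\lambda_0)$ make up the set:
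\[
K = \{ t + xu + y\overline{u} \mid t \in C_0,\ x \in C_1,\ y \in C_2 \}.
\]
It is closed, and it lies in the sector $|\arg z| \leqslant 60^\circ$.

\begin{lemma}
\label{wedgelemma}
If $\lambda \in \W \setminus \{\lambda_0\}$ is close enough to $\lambda_0$ then:
\[
\big|\arg\big(-b(\lambda - \lambda_0)\big)\big| \leqslant 61^\circ.
\]
Consequently $\partial \W$ contains $\lambda_0$ and meets every sufficiently small circle centred at $\lambda_0$.
\end{lemma}

\begin{proof}
Let $N$ be large and $\lambda \in \W \cap V_N$. Then $\lambda = \zeta(g)$ for some $g \in \F_N$, and $(g - F)(\lambda_0) \in K$. The inequality follows from lemma~\ref{linearlemma}(2) with $f = F$.

Thus every small circle about $\lambda_0$ contains a point outside $\W$. It also contains a point of $\W$, because $Z_N(F)$ is connected, contains $\lambda_0$, and contains other points by lemma~\ref{uniquelemma}. So it meets $\partial \W$.
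\end{proof}

Fix a number $\tau$ with $r^{13} < \tau < r^{12}$, and define:
\[
q = r^6 + r^2 u, \quad p = q + \tau.
\]
Note that $0 < |p| < 1$. The point $p$ will give rise to our holes.

\begin{lemma}
\label{pointlemma}
The point $p$ does not belong to $K$.
\end{lemma}

\begin{proof}
Suppose $p = t + xu + y\overline{u}$ with $t \in C_0$, $x \in C_1$ and $y \in C_2$. Using $1 = u + \overline{u}$ and $r^6 + r^2 = r$ we find:
\[
x = r + \tau - t, \quad y = r^6 + \tau - t.
\]
In particular $0 \leqslant t \leqslant r^6 + \tau$. By \eqref{identities} we also have $r^6 + \tau < r^6 + r^{10} = r^5$. Each of the following cases contradicts lemma~\ref{gaplemma}.

If $t < \tau$ then $y \in (r^6, r^5)$. If $t = \tau$ then $t \in (r^{13}, r^{12})$. If $\tau < t < r^6 + \tau$ then $x \in (r^2, r)$. Finally let $t = r^6 + \tau$. Then $r^7 < t < r^3$, so the first term in the expansion of $t$ is $r^6$. Removing it shows that $\tau \in C_0$, although $\tau \in (r^{13}, r^{12})$.
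\end{proof}

The point $p$ lies between two pieces of $K$, one above it and one below it.

\begin{lemma}
\label{sidelemma}
Let $S$ be a set of positive integers.
\begin{enumerate}
\item If $S \cap [1, 11] = \{4, 6, 7, 10\}$ then $\im k_S(\lambda_0) \geqslant \im p$.
\item If $S \cap [1, 11] = \{1, 8, 11\}$ then $\im k_S(\lambda_0) \leqslant \im p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\im(t + xu + y\overline{u}) = \frac{\sqrt{3}}{2}(y - x)$ and $\im p = -\frac{\sqrt{3}}{2} r^2$. In the first case $x \leqslant r^4 + r^7 + \cdots = r^2$ and $y \geqslant 0$. In the second case $x \geqslant r$ and $y \leqslant r^8 + r^{11} + \cdots = r^6 = r - r^2$.
\end{proof}

These two pieces touch on both sides of $p$. To see this, let:
\[
S_\infty = \{6\} \cup \{4, 7, 10, 13, \dots\}, \quad \widetilde{S}_\infty = \{1\} \cup \{8, 11, 14, \dots\}.
\]
Then $k_{S_\infty}(\lambda_0) = q$ and $k_{\widetilde{S}_\infty}(\lambda_0) = ru + r^6 \overline{u} = q$. Adding the index $12$ to both sets gives a second common point $q + r^{12}$.

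Such a contact could be destroyed by an arbitrarily small change of the parameter. We show that for parameters in $\W$ the two pieces are instead pushed into each other. Their relative position is measured by:
\[
Q(z) = k_{S_\infty}(z) - k_{\widetilde{S}_\infty}(z) = z + z^6 + \frac{z^8 - z^4}{1 - z^3}.
\]
We have $Q(\lambda_0) = 0$ and:
\begin{equation}
\label{qvalue}
\lambda_0 Q'(\lambda_0) = 6r^6 + (3 + r^2 - r)u - (8 + 3r)r^6 \overline{u} \approx 1.568 - 4.083i.
\end{equation}
The argument of this number lies between $-70^\circ$ and $-68^\circ$.

For $m \geqslant 15$ divisible by $3$, let $S_m$ and $\widetilde{S}_m$ consist of the elements of $S_\infty$ and $\widetilde{S}_\infty$ which are less than $m$. Define:
\[
w_m(z) = \frac{k_{S_m}(z) - k_{\widetilde{S}_m}(z)}{z^m} = \frac{Q(z)}{z^m} + \frac{z - z^2}{1 - z^3}.
\]

\begin{lemma}
\label{overlaplemma}
There is a compact set $E \subseteq \inter D$ with the following property. Given $m_0 \geqslant 15$, for every $\lambda \in \W \setminus \{\lambda_0\}$ close enough to $\lambda_0$ there is a multiple $m \geqslant m_0$ of $3$ with $w_m(\lambda) \in \inter E$.
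\end{lemma}

\begin{proof}
The value of $(z - z^2)/(1 - z^3)$ at $\lambda_0$ is $w_* = r^{-1}\omega - \omega^2$, the midpoint of the top side of $D$. We take:
\[
E = \{ w_* + v \mid 1/4 \leqslant |v| \leqslant 1,\ -160^\circ \leqslant \arg v \leqslant -10^\circ \}.
\]
For such $v$ put $h = -\im v/\sqrt{3}$, so that $0 < h < 1$. Then:
\[
w_* + v = \re v + (r^{-1} - h)\omega + (h - 1)\omega^2,
\]
which shows that $E \subseteq \inter D$.

Now let $\lambda \rightarrow \lambda_0$ in $\W \setminus \{\lambda_0\}$. We have:
\[
Q(\lambda) = (1 + o(1)) \cdot \frac{\lambda_0 Q'(\lambda_0)}{-\lambda_0 b} \cdot \big(-b(\lambda - \lambda_0)\big).
\]
By \eqref{bvalue} and \eqref{qvalue}, the middle factor has argument between $-87^\circ$ and $-84^\circ$. Together with lemma~\ref{wedgelemma}, this shows that $\arg Q(\lambda)$ eventually lies between $-150^\circ$ and $-20^\circ$.

Since $|\lambda|^{-3} < 3$ near $\lambda_0$, we can choose a multiple $m$ of $3$ with $0.3 \leqslant |Q(\lambda)/\lambda^m| \leqslant 0.9$. Then $m \rightarrow \infty$ and $m = O(\log (1/|\lambda - \lambda_0|))$. It follows that $\lambda^m = (1 + o(1))r^m$, so $\arg \lambda^m \rightarrow 0$. As $w_m(\lambda) = w_* + Q(\lambda)/\lambda^m + o(1)$, the lemma follows.
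\end{proof}

\section{Separation Estimates}

To show that a given point is not in $\W$ we must control all series at once. We achieve this near those points of $\W$ which are closest to a point of the complement.

\begin{lemma}
\label{halfplanelemma}
There exists $\gamma$ with $0 < \gamma < \cos 85^\circ$ such that the following holds. Suppose $|\lambda - \lambda_0| \leqslant \gamma$, $|c| = 1$, $d_j \in \{0, \pm 1\}$ and $d_0 \neq 0$. If $\re(c d_j \lambda^j) \geqslant -\gamma$ for all $j \geqslant 0$, then:
\[
\Big| \sum_{j=0}^\infty d_j \lambda^j \Big| \geqslant \gamma.
\]
\end{lemma}

\begin{proof}
Otherwise we may let $\gamma \rightarrow 0$ and pass to a limit. This gives $c$ and $d_j$ with $d_0 \neq 0$, with $\re(c d_j \lambda_0^j) \geqslant 0$ for all $j$, and with $\sum d_j \lambda_0^j = 0$. Then $\re(c d_j \lambda_0^j) = 0$ for every $j$. Taking $j = 0$ shows that $c = \pm i$, and so $d_j = 0$ unless $j$ is divisible by $3$. But now \eqref{identities} gives $|\sum d_j \lambda_0^j| \geqslant 1 - r > 0$, a contradiction.
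\end{proof}

We call $\lambda \in \W$ a \emph{nearest point} if it lies on the boundary of an open disk $B(\mu, \rho) \subseteq \D \setminus \W$. A nearest point always comes with a choice of such a disk, and we associate to it the unit complex number:
\[
c = \frac{\overline{\mu - \lambda}}{\rho} \cdot \frac{|b|}{b}.
\]
For $f = \sum a_j z^j \in \F$ write $s_j(f) = 1 - 2a_j$. Thus changing the coefficient of $z^j$ adds $s_j(f) z^j$ to $f$.

\begin{proposition}
\label{separationprop}
For every nearest point $\lambda$ close enough to $\lambda_0$ there is an integer $J$ such that the following hold for all $f \in \F$ with $f(\lambda) = 0$.
\begin{enumerate}
\item For all $j \geqslant J$ we have $\re(c\, s_j(f) \lambda^j) \geqslant -\gamma |\lambda|^j$.
\item If $g \in \F$ first differs from $f$ in degree $j \geqslant J$, then $|g(\lambda)| \geqslant \gamma |\lambda|^j$.
\end{enumerate}
\end{proposition}

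\begin{proof}
Choose $N$ with $\theta_N \leqslant \gamma/2$, and assume $\lambda \in V_N$ and $|\lambda - \lambda_0| \leqslant \gamma$. Then $f \in \F_N$ and $\zeta(f) = \lambda$. Every $z \in \W$ satisfies $|z - \mu| \geqslant \rho = |\lambda - \mu|$, which can be rewritten as:
\[
\re\big( cb(z - \lambda) \big) \leqslant \frac{|b|}{2\rho} |z - \lambda|^2.
\]
Let $j \geqslant N$, and apply this to the root $z = \zeta(f + s_j(f)z^j)$. By lemma~\ref{linearlemma}(2) we have $-b(z - \lambda) = (1 + \theta)s_j(f)\lambda^j$. Hence:
\[
\re(c\, s_j(f) \lambda^j) \geqslant -\Big( \theta_N + \frac{2|\lambda|^j}{\rho |b|} \Big) |\lambda|^j.
\]
This proves (1), with $J \geqslant N$ independent of $f$.

For (2), write $g - f = z^j \sum_{i \geqslant 0} d_i z^i$, where $d_i \in \{0, s_{j+i}(f)\}$ and $d_0 \neq 0$. By (1), lemma~\ref{halfplanelemma} applies with $c\lambda^j/|\lambda|^j$ in place of $c$. Since $g(\lambda) = (g - f)(\lambda)$, we are done.
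\end{proof}

Say that an integer $n \geqslant 1$ is \emph{good} for the nearest point $\lambda$ if there is a sign $\chi = \pm 1$ with:
\[
|\arg(\chi c \lambda^n)| \leqslant 20^\circ.
\]

\begin{lemma}
\label{goodlemma}
Let $\xi \in \partial \W \setminus \{\lambda_0\}$ be close enough to $\lambda_0$. Then every neighbourhood of $\xi$ contains a nearest point $\lambda \neq \lambda_0$ with infinitely many good integers.
\end{lemma}

\begin{proof}
Let $\ell$ be the line through $0$ and $\lambda_0$, and let $B$ be a small open disk centred at $\xi$. We may assume that $\lambda_0 \notin B$ and that $|\arg z^3| < 20^\circ$ on $B$.

Suppose first that $B$ contains a point $\xi' \in \partial \W \setminus \ell$. Take $\mu \notin \W$ very close to $\xi'$, and let $\lambda$ be a point of $\W$ closest to $\mu$. Then $|\lambda - \xi'| \leqslant 2|\mu - \xi'|$, so $\lambda \in B \setminus \ell$. Thus $0 < |\arg \lambda^3| < 20^\circ$. The arguments of $c\lambda^{3k}$ go around the circle in steps of this size, so $3k$ is good for infinitely many $k$.

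Otherwise $\partial \W \cap B \subseteq \ell$. Then each of the two halves of $B \setminus \ell$ is either contained in $\W$ or disjoint from it. Since $\W$ is closed in $\D$ and $\xi$ is not an interior point, one of them is disjoint from $\W$. It contains a disk tangent to $\ell$ at $\xi$, which makes $\lambda = \xi$ a nearest point with $(\mu - \lambda)/\rho = \pm i\omega$. By the definition of $\beta$ we get:
\[
\arg c \equiv 30^\circ - \beta \pmod{60^\circ},
\]
and $13^\circ < 30^\circ - \beta < 14^\circ$. Since $\arg \lambda = 120^\circ$, every multiple of $60^\circ$ occurs as $\arg(\pm \lambda^n)$ for infinitely many $n$. So again there are infinitely many good integers.
\end{proof}

\section{Construction of the Holes}

The following standard fact will be used to recognize a loop.

\begin{lemma}
\label{looplemma}
Let $X, Y \subseteq \C$ be compact and connected. Suppose that $X$ misses the closed vertical ray going down from $p$, and that $Y$ misses the closed vertical ray going up from $p$. Suppose also that $X \cap Y$ contains points $z_-$ and $z_+$ with $\re z_- < \re p < \re z_+$. Then $p$ lies in a bounded component of $\C \setminus (X \cup Y)$.
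\end{lemma}

\begin{proof}
If not, we can join $p$ to infinity by a simple polygonal path which avoids $X \cup Y$. Then $\arg(z - p)$ has a continuous branch on $X \cup Y$. On $X$ it differs by a constant from the branch with values in $(-\pi/2, 3\pi/2)$. On $Y$ it differs by a constant from the branch with values in $(-3\pi/2, \pi/2)$. This is impossible, since the last two branches agree at $z_+$ and differ by $2\pi$ at $z_-$.
\end{proof}

\begin{proposition}
\label{holeprop}
Let $\lambda \neq \lambda_0$ be a nearest point close enough to $\lambda_0$. Then for every sufficiently large good $n$, the closed disk of radius $6|\lambda|^n/|b|$ centred at $\lambda$ contains a hole.
\end{proposition}

\begin{proof}
We begin by fixing constants. Let $\eta = \dist(p, K)/4$, which is positive by lemma~\ref{pointlemma}. Since $q$ and $q + r^{12}$ belong to $K$, we have:
\begin{equation}
\label{etabound}
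4\eta \leqslant \min\{ \tau, r^{12} - \tau \}.
\end{equation}
Choose an integer $L$ with $\gamma(5/4)^L > 2$ and $5(4/5)^L < \eta/4$. Choose $m_0 \geqslant 15$ with $r^{m_0}/(1 - r) < \eta$. Let $E$ be as in lemma~\ref{overlaplemma}. Choose $N$ so large that $\theta_N < \eta/10$, that corollary~\ref{connectedcor} holds, and that proposition~\ref{commonprop} holds for $E \cup (-E)$.

We require $\lambda \in V_N$ to be so close to $\lambda_0$ that lemma~\ref{overlaplemma} and proposition~\ref{separationprop} apply, and that:
\begin{equation}
\label{close}
\sum_{i \geqslant -L} |\lambda^i - \lambda_0^i| < \frac{\eta}{4}, \qquad |\arg (\lambda/\lambda_0)^i| \leqslant 5^\circ \quad \text{for } |i| \leqslant L.
\end{equation}
These results provide integers $m \geqslant m_0$ and $J$, which depend on $\lambda$ and its disk but not on $n$.

Let $n \geqslant \max\{J, N\} + L$ be good, with sign $\chi$. For $|i| \leqslant L$, the argument of $\chi c \lambda^n \cdot \sigma_i \lambda^i$ is at most $20^\circ + 60^\circ + 5^\circ$ in absolute value. Since $\gamma < \cos 85^\circ$, proposition~\ref{separationprop}(1) shows that every $f \in \F$ vanishing at $\lambda$ satisfies:
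\begin{equation}
\label{pattern}
s_{n+i}(f) = \chi \sigma_i \quad \text{for } |i| \leqslant L.
\end{equation}
Introduce the coordinate:
\[
\Phi(z) = -\frac{\chi b (z - \lambda)}{\lambda^n},
\]
and let $p_n = \Phi^{-1}(p)$. By lemma~\ref{linearlemma}(2), if $f(\lambda) = 0$ and $g \in \F_N$ then:
\begin{equation}
\label{rescaled}
\Phi(\zeta(g)) = (1 + \theta) \frac{\chi (g - f)(\lambda)}{\lambda^n}, \quad |\theta| \leqslant \theta_N.
\end{equation}

\medskip
\emph{Step 1: for large good $n$ we have $p_n \notin \W$.} Suppose that $g(p_n) = 0$ for some $g \in \F$. When $n$ is large we have $p_n \in V_N$, so $g \in \F_N$ and $\zeta(g) = p_n$. There are only finitely many sets $Z_J(h)$ with $h \in \F_N$, and those which do not contain $\lambda$ are at a positive distance from it. So when $n$ is large, $g$ agrees in all degrees less than $J$ with some $f$ vanishing at $\lambda$. By \eqref{rescaled}:
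\[
\frac{\chi (g - f)(\lambda)}{\lambda^n} = \frac{p}{1 + \theta}.
\]
In particular $g \neq f$ and $|g(\lambda)| \leqslant 2|\lambda|^n$. Let $j$ be the first degree in which $g$ and $f$ differ. Proposition~\ref{separationprop}(2) gives $\gamma|\lambda|^j \leqslant 2|\lambda|^n$, and hence $j \geqslant n - L$ by the choice of $L$.

The left side of the last display is therefore of the form $\sum_{i \geqslant -L} d_i \lambda^i$ with $d_i \in \{0, \pm 1\}$. By \eqref{pattern} we have $d_i \in \{0, \sigma_i\}$ for $|i| \leqslant L$. Discarding the terms with $i > L$ and replacing $\lambda$ by $\lambda_0$ changes this sum by at most $\eta/2$, and produces a point of $K$. The right side is within $2\theta_N < \eta/2$ of $p$. This gives $\dist(p, K) < \eta$, a contradiction.

\medskip
\emph{Step 2: two continua in $\W$.} Fix $f \in \F$ with $f(\lambda) = 0$. Let $g$ be the series which agrees with $f$ in all degrees up to $n$ and has $s_{n+i}(g) = \chi \sigma_i$ for all $i \geqslant 1$. By \eqref{pattern}, it agrees with $f$ in all degrees up to $n + L$. As $S$ runs over all sets of positive integers, the series:
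\[
g_S(z) = g(z) + \chi z^n k_S(z)
\]
run over all members of $\F$ which agree with $f$ in degrees up to $n$. Using \eqref{rescaled}, the choice of $L$, and \eqref{close}, we obtain:
\begin{equation}
\label{model}
|\Phi(\zeta(g_S)) - k_S(\lambda_0)| \leqslant 5\theta_N + \frac{\eta}{4} + \frac{\eta}{4} < \eta.
\end{equation}
Define:
\[
X = Z_{n+12}\big(g_{\{4, 6, 7, 10\}}\big), \quad Y = Z_{n+12}\big(g_{\{1, 8, 11\}}\big).
\]
These are compact subsets of $\W$, and they are connected by corollary~\ref{connectedcor}.

By \eqref{model} and lemma~\ref{sidelemma}, each point of $\Phi(X)$ is within $\eta$ of a point $k \in K$ with $\im k \geqslant \im p$. The distance from such a point $k$ to the ray going down from $p$ is $|k - p| \geqslant 4\eta$. So $\Phi(X)$ misses this ray. In the same way $\Phi(Y)$ misses the ray going up from $p$.

\medskip
\emph{Step 3: for large good $n$ the continua meet on both sides of $p_n$.} Let $P$ and $\widetilde{P}$ be the parts of $g_{S_m}$ and $g_{\widetilde{S}_m}$ of degree less than $n + m$. Then:
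\[
\frac{P(z) - \widetilde{P}(z)}{z^{n+m}} = \chi w_m(z).
\]
We have $w_m(\lambda) \in \inter E$, and $\zeta(P) \rightarrow \lambda$ as $n \rightarrow \infty$ by \eqref{diameter}. So when $n$ is large, proposition~\ref{commonprop} gives a point:
\[
z_- \in Z_{n+m}(P) \cap Z_{n+m}(\widetilde{P}) \subseteq X \cap Y.
\]
It equals $\zeta(g_S)$ for a set $S$ which agrees with $S_\infty$ below $m$. By \eqref{model} and the choice of $m_0$ we get $|\Phi(z_-) - q| < 2\eta$.

Adding the index $12$ to both $S_m$ and $\widetilde{S}_m$ does not change $P - \widetilde{P}$. So the same argument gives a point $z_+ \in X \cap Y$ with $|\Phi(z_+) - q - r^{12}| < 2\eta$. By \eqref{etabound}:
\[
\re \Phi(z_-) < \re p < \re \Phi(z_+).
\]

We can now apply lemma~\ref{looplemma} to $\Phi(X)$ and $\Phi(Y)$. It shows that $p_n$ lies in a bounded component of $\C \setminus (X \cup Y)$. By \eqref{model} we have $|\Phi| \leqslant 6$ on $X \cup Y$, and hence also on this component. By step 1, $p_n$ belongs to a component of $\D \setminus \W$, and this is contained in the previous one because $X \cup Y \subseteq \W$. For large $n$ the disk $|\Phi| \leqslant 6$ lies in $\D \setminus \{0\}$, so we have found a hole inside it.
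\end{proof}

\begin{proof}[Proof of theorem~\ref{limitthm}]
Part (1) is contained in lemma~\ref{wedgelemma}. Take $\delta$ small enough that lemma~\ref{goodlemma} and proposition~\ref{holeprop} apply throughout $B(\lambda_0, \delta)$. Let $\xi \in \partial \W \cap B(\lambda_0, \delta)$, and let $G \subseteq B(\lambda_0, \delta)$ be an open neighbourhood of $\xi$. By (1), $G$ contains a boundary point other than $\lambda_0$, even if $\xi = \lambda_0$. By lemma~\ref{goodlemma} it then contains a nearest point $\lambda \neq \lambda_0$ with infinitely many good integers. Proposition~\ref{holeprop} gives holes in arbitrarily small disks centred at $\lambda$, and hence in $G$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{holethm}]
By theorem~\ref{limitthm} there are holes of arbitrarily small diameter. Each hole is a nonempty open set, so there must be infinitely many.
\end{proof}

\end{document}
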